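\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Mul}{\mathcal{M}}
\newcommand{\paue}{\approxeq}

\title[Uniqueness by cancellation]{Uniqueness by cancellation, and $K_1$-injectivity of the Paschke dual algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a unital separable nuclear C*-algebra and $\B$ a separable stable C*-algebra. We give an elementary proof that two unital absorbing *-homomorphisms $\A\to\Mul(\B)$ which agree modulo $\B$ and have trivial $KK$-class are properly asymptotically unitarily equivalent. This contains the uniqueness theorem of Loreaux, Ng and Sutradhar. Their proof, and Szab\'o's more general one, depend on the $K_1$-injectivity of the Paschke dual algebra. We show instead that the extra summand in the stable uniqueness theorem can be cancelled directly.

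We also prove stable uniqueness from the definition of homotopy, and give a short separate proof of the $K_1$-injectivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Brown, Douglas and Fillmore attached an integer $[P:Q]$ to any two projections $P,Q\in B(\ell_2)$ with compact difference. This \emph{essential codimension} is the Fredholm index of $QP:P\ell_2\to Q\ell_2$, and it is a complete obstruction in the following sense.

\begin{theorem}[{\cite[Remark~4.9]{BDF73}}]\label{thm:bdf}
Two projections $P,Q\in B(\ell_2)$ with $P-Q\in\K$ are conjugate by a unitary in $1+\K$ exactly when $[P:Q]=0$.
\end{theorem}

Such a pair of projections amounts to a pair of *-homomorphisms $\mathbb{C}\to\Mul(\K)$ which agree modulo $\K$, and $[P:Q]$ is its class in $KK(\mathbb{C},\K)$. For a general pair $\phi,\psi:\A\to\Mul(\B)$ one has the \emph{stable} uniqueness theorem of Lin and Dadarlat--Eilers \cite{Lin02,DE01}. It says that $[\phi,\psi]=0$ if and only if $\phi\oplus\sigma$ and $\psi\oplus\sigma$ are properly asymptotically unitarily equivalent for some $\sigma$. (Definitions are in Section~\ref{sec:absorption}.) A true analogue of Theorem~\ref{thm:bdf} requires the removal of $\sigma$. Following partial results in \cite{DE01,Lee11,LN20}, Loreaux, Ng and Sutradhar obtained the theorem below, which is our main subject.

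\begin{theorem}[\cite{LNS22}]\label{thm:main}
Assume that $\A$ is unital, separable, simple and nuclear. Assume that $\B$ is separable, simple, stable and finite, with strict comparison of positive elements and finitely many extremal traces. If $\phi,\psi:\A\to\Mul(\B)$ are unital full *-homomorphisms which agree modulo $\B$, then they are properly asymptotically unitarily equivalent if and only if $[\phi,\psi]$ vanishes in $KK(\A,\B)$.
\end{theorem}

They deduced it, through Paschke duality \cite{Pas81,Tho01} and the theory of asymptotically inner automorphisms, from a second theorem about the Paschke dual algebra $\A^d_\B$.

\begin{theorem}[\cite{LNS22}]\label{thm:maink1}
For $\A$ and $\B$ as in Theorem~\ref{thm:main}, with $\B$ not necessarily finite, the algebra $\A^d_\B$ is $K_1$-injective. Furthermore, for every $n$, the map $[u]\mapsto[u\oplus1]$ from the component group of $U(M_n(\A^d_\B))$ to that of $U(M_{2n}(\A^d_\B))$ is injective.
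\end{theorem}

The proof in \cite{LNS22} deforms an arbitrary unitary to a strongly full one, by a long induction involving the traces of $\B$. Hua and White \cite{HW26} carried this method over to certain nonsimple $\B$. Uniqueness theorems using tensorial absorption appear in \cite{Sch20,CGSTW23,FS24}, and the general case was posed as \cite[Question~5.17]{CGSTW23}. It was settled by Szab\'o \cite{Sza26}, whose paper is the closest to ours and has the simplest earlier proof that we know. He proves $K_1$-injectivity for all separable $\A$ and separable stable $\B$, by running the Cuntz--Higson proof of Kuiper's theorem \cite{CH87} with quasicentral approximate units. To reach uniqueness, he combines this with the theorem that homotopy stably implies operator homotopy, and with further analytic arguments.

The point of this paper is that uniqueness does not need the Paschke dual algebra at all. Suppose that $\phi$ absorbs infinitely many copies of $\sigma$. Pulling out a copy which lies further and further away gives a path of unitaries $W_t$ with $W_t\phi W_t^*\to\phi\oplus\sigma$. In the limit this operation does not move compact operators, so \emph{the same path} satisfies $W_t\psi W_t^*\to\psi\oplus\sigma$. Hence, if $w_t$ asymptotically conjugates $\phi\oplus\sigma$ to $\psi\oplus\sigma$, then
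\[
  W_t^*w_tW_t
\]
asymptotically conjugates $\phi$ to $\psi$. For a single representation, asymptotic absorption is well known \cite[Section~2]{DE01}. We have not found this simultaneous form, or its use for cancellation, in the literature.

Section~\ref{sec:absorption} proves the cancellation theorem. For a reader who accepts the stable uniqueness theorem of \cite{DE01}, this already gives the hard direction of Theorem~\ref{thm:main}. So that no work is left inside that citation, Subsections~\ref{sub:slide} and~\ref{sub:stable} prove stable uniqueness for nuclear $\A$ by writing down the path of unitaries. The resulting proof of Theorem~\ref{thm:main} uses no $K_1$-injectivity, Paschke duality, operator homotopy, Kasparov product or automorphism theory.

Theorem~\ref{thm:maink1} is proved independently, from the two lemmas of Subsection~\ref{sub:isometries}. There the underlying idea is that of Cuntz--Higson and Szab\'o, and we only shorten its execution: we obtain exact orthogonality in the corona algebra, and then finish with explicit formulas instead of criteria for properly infinite algebras. Subsection~\ref{sub:final} assembles both theorems. No result of \cite{LNS22} or \cite{Sza26} is used.

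\section{Absorption and uniqueness}\label{sec:absorption}

Throughout, $\A$ is a separable C*-algebra and $\B$ is a separable stable C*-algebra, with multiplier algebra $\Mul(\B)$ and corona algebra $\C(\B)=\Mul(\B)/\B$. Limits of operators are norm limits unless stated otherwise.

A \emph{representation} is a *-homomorphism, not necessarily unital, from $\A$ to the adjointable operators $\Lin(E)$ on a countably generated Hilbert $\B$-module $E$. We write $\K(E)$ for the compact operators, so that $\Lin(\B)=\Mul(\B)$ and $\K(\B)=\B$. The infinite repeat of a representation $\sigma$ on $F$ is $\sigma^\infty=1\otimes\sigma$, acting on $\ell_2\otimes F$. We write $\phi\equiv\psi$ if $\phi(a)-\psi(a)$ is compact for all $a\in\A$, and $\phi\sim\psi$ if $U\phi U^*\equiv\psi$ for some unitary $U$ between the underlying modules. Since $\B$ is stable, $\B\oplus\B\cong\ell_2\otimes\B\cong\B$ as Hilbert modules. Under these identifications, $\oplus$ and $\sim$ are the usual sum and unitary equivalence of trivial extensions.

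\begin{definition}
Let $\A$ be unital. A unital *-homomorphism $\phi:\A\to\Mul(\B)$ is \emph{full} if the image of $\phi(a)$ generates $\C(\B)$ as an ideal whenever $a\neq0$. It is \emph{absorbing} if $\phi\sim\phi\oplus\sigma$ for every unital *-homomorphism $\sigma:\A\to\Mul(\B)$. The commutant in $\C(\B)$ of the image of an absorbing $\phi$ is the \emph{Paschke dual algebra} $\A^d_\B$.
\end{definition}

Any two unital absorbing maps are equivalent under $\sim$, so they give isomorphic commutants.

\begin{definition}[\cite{DE01}]
Two representations $\phi,\psi$ on $E$ are \emph{properly asymptotically unitarily equivalent}, written $\phi\paue\psi$, if $u_t\phi(a)u_t^*\to\psi(a)$ for all $a\in\A$, for some norm continuous path $\{u_t\}_{t\geq0}$ of unitaries in $\mathbb{C}1+\K(E)$.
\end{definition}

The customary extra condition $u_t\phi u_t^*\equiv\psi$ is automatic, because $u_t\phi u_t^*\equiv\phi$ and $\K(E)$ is closed. Multiplying by scalars, we can always take $u_t\in1+\K(E)$.

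We use the Cuntz picture of $KK$-theory \cite[Chapter~4]{JT91}. Put $\J=C([0,1],\B)$, so that $\Mul(\J)$ consists of the bounded strictly continuous functions $[0,1]\to\Mul(\B)$. The group $KK(\A,\B)$ consists of the homotopy classes $[\phi,\psi]$ of pairs $\phi\equiv\psi:\A\to\Mul(\B)$. Here a homotopy is a pair of *-homomorphisms $\A\to\Mul(\J)$ which agree modulo $\J$. Addition is direct sum, and every pair $(\psi,\psi)$ represents $0$.

We quote four standard results.

\begin{enumerate}
\item[(Q)] \emph{Quasicentral approximate units} \cite[Section~1]{Arv77}. Given $\phi:\A\to\Mul(\B)$, there is an increasing approximate unit $\{e_n\}_{n\geq1}$ of positive contractions in $\B$ with $[e_n,\phi(a)]\to0$ for all $a$. After passing to a subsequence, the elements $f_n=(e_n-e_{n-1})^{1/2}$, where $e_0=0$, satisfy $\sum_n\|[f_n,\phi(a)]\|<\infty$ for all $a$ in a dense subset of $\A$.

\item[(S)] \emph{Stabilization} \cite[Theorem~2]{Kas80}. We have $\B\oplus F\cong\B$ for every countably generated Hilbert $\B$-module $F$.

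\item[(K)] \emph{Kasparov's form of Voiculescu's theorem} \cite[Theorem~6]{Kas80}. Let $\A$ be nuclear, and adjoin a new unit to form $\A^+$. Let $\rho:\A^+\to B(\ell_2)$ be a faithful unital *-homomorphism of infinite multiplicity. For every separable $\D$, the map $\theta=\rho|_\A\otimes1:\A\to\Mul(\K\otimes\D)$ satisfies $\Lambda\oplus\theta\sim\theta$ for all *-homomorphisms $\Lambda:\A\to\Mul(\K\otimes\D)$.

\item[(F)] \emph{Full maps absorb.} If $\B$ is simple with strict comparison, then it has the corona factorization property \cite{OPR12}. If $\B$ has that property and $\A$ is unital and nuclear, then every unital full $\phi:\A\to\Mul(\B)$ is absorbing \cite{EK01,KN06}.
\end{enumerate}

Fact (F) serves only to translate the hypotheses of Theorem~\ref{thm:main}, and it is quoted for that purpose in \cite{LNS22} as well. By (S), a unital absorbing $\phi$ absorbs a unital representation $\sigma$ on any countably generated module. Indeed, $\phi\oplus\sigma$ acts on a copy of $\B$, so
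\begin{equation}\label{eq:absorb}
  \phi\sim\phi\oplus(\phi\oplus\sigma)=(\phi\oplus\phi)\oplus\sigma\sim\phi\oplus\sigma.
\end{equation}

The next lemma is the key step. What matters is that the path does not depend on $\psi$.

\begin{lemma}\label{lem:key}
Let $\phi$ and $\sigma$ be representations on $E$ and $F$ with $\phi\sim\phi\oplus\sigma^\infty$.

Then there is a norm continuous path of unitaries $W_t:E\to E\oplus F$, $t\geq0$, such that for every representation $\psi\equiv\phi$ and every $a\in\A$,
\[
  W_t\psi(a)W_t^*\to\psi(a)\oplus\sigma(a).
\]
\end{lemma}

\begin{proof}
For $n\geq0$, let $h_n:\ell_2\to\ell_2\oplus\mathbb{C}$ be the unitary which pulls out the $n$th coordinate:
\[
  h_n(\xi_0,\xi_1,\dots)=\big((\xi_0,\dots,\xi_{n-1},\xi_{n+1},\dots),\,\xi_n\big).
\]
The unitary $h_n^*h_{n+1}$ just exchanges coordinates $n$ and $n+1$. Joining it to the identity within $U(2)$, we extend $\{h_n\}$ to a norm continuous path of unitaries $\{h_t\}_{t\geq0}$. If $\xi$ is finitely supported, then $h_t\xi=(\xi,0)$ for all large $t$.

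By hypothesis, there is a unitary $V:E\to E\oplus(\ell_2\otimes F)$ such that the representation $\eta=V^*(\phi\oplus\sigma^\infty)V$ satisfies $\eta\equiv\phi$. Put
\[
  W_t=(V^*\oplus1_F)\,\big(1_E\oplus(h_t\otimes1_F)\big)\,V.
\]
Since $h_t\otimes1_F$ intertwines $\sigma^\infty$ with $\sigma^\infty\oplus\sigma$, we have
\begin{equation}\label{eq:exact}
  W_t\eta(a)W_t^*=\eta(a)\oplus\sigma(a)\qquad\text{for all }t.
\end{equation}
Also $W_t\xi\to(\xi,0)$ for every $\xi\in E$, and therefore
\begin{equation}\label{eq:compact}
  W_tkW_t^*\to k\oplus0\qquad\text{for all }k\in\K(E).
\end{equation}
Indeed, $W_t$ conjugates $\xi\langle\zeta,\cdot\,\rangle$ to $W_t\xi\langle W_t\zeta,\cdot\,\rangle$, and such operators span a dense subspace of $\K(E)$. Now take $k=\psi(a)-\eta(a)$, and add \eqref{eq:exact} and \eqref{eq:compact}.
\end{proof}

\begin{theorem}[Cancellation]\label{thm:cancel}
Let $\A$ be unital, and let $\phi,\psi:\A\to\Mul(\B)$ be unital *-homomorphisms with $\phi$ absorbing. Suppose that $\phi\oplus\sigma\paue\psi\oplus\sigma$ for some representation $\sigma$.

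Then $\phi\paue\psi$.
\end{theorem}

\begin{proof}
Let $\sigma$ act on $F$, and let $\{w_t\}$ implement the given equivalence. Note that $\phi\equiv\psi$.

We first make $\sigma$ unital. Put $P=1\oplus\sigma(1)$. Then $w_tPw_t^*\to P$, so $y_t=Pw_tP$ satisfies $y_t^*y_t\to P$ and $y_ty_t^*\to P$. Moreover,
\[
  y_t(\phi\oplus\sigma)(a)y_t^*=Pw_t(\phi\oplus\sigma)(a)w_t^*P\to(\psi\oplus\sigma)(a).
\]
For large $t$, the elements $y_t|y_t|^{-1}$ form a continuous path of unitaries in $\mathbb{C}1+\K(\B\oplus\sigma(1)F)$, whose distance from $y_t$ tends to $0$. So we may replace $F$ by $\sigma(1)F$ and assume that $\sigma$ is unital.

Now $\phi\sim\phi\oplus\sigma^\infty$ by \eqref{eq:absorb}. Take $W_t$ from Lemma~\ref{lem:key}, and put $u_t=W_t^*w_tW_t$. This is a norm continuous path of unitaries in $\mathbb{C}1+\B$. Applying the lemma to both $\phi$ and $\psi$, we get
\begin{align*}
  \|u_t\phi(a)u_t^*-\psi(a)\|
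  &=\|w_tW_t\phi(a)W_t^*w_t^*-W_t\psi(a)W_t^*\|\\
  &=\|w_t(\phi\oplus\sigma)(a)w_t^*-(\psi\oplus\sigma)(a)\|+o(1)\to0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The same argument recovers \cite[Theorem~A]{Sza26}, where $\A$ is any separable C*-algebra, $\phi$ absorbs all *-homomorphisms $\A\to\Mul(\B)$, and the path must start at $1$. If $[\phi,\psi]=0$, then \cite[Theorem~3.8]{DE01} gives $\sigma:\A\to\Mul(\B)$ and a path $w_t\in1+M_2(\B)$ implementing $\phi\oplus\sigma\paue\psi\oplus\sigma$. Replace $\sigma$ by $\sigma\oplus0$ and $w_t$ by $w_t\oplus w_0^*$. Since $w_0\oplus w_0^*$ is connected to $1$ through unitaries in $1+M_4(\B)$, we may arrange that the new path starts at $1$. Its conjugate by $W_t$ then starts at $1$ and implements $\phi\paue\psi$. We do not treat the equivariant and ideal-related theorems of \cite{Sza26}.
\end{remark}

\section{Stable uniqueness and the Paschke dual}

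The first two subsections prove stable uniqueness by combining familiar devices. Sampling a homotopy along a fine partition and shifting the summands is an old technique; compare \cite{Voi91,Dad95}. Cutting down a path of unitaries by a quasicentral approximate unit is used by Gabe and Szab\'o \cite{GS22}.

\subsection{Moving an eigenvalue across an interval}\label{sub:slide}

Let $\Delta$ be the set of dyadic rationals in $[0,1)$. Define diagonal operators $x,y$ on $\ell_2(\Delta)$ by
\[
  x\delta_0=0,\qquad y\delta_0=\delta_0,\qquad x\delta_s=y\delta_s=s\delta_s\quad(s\neq0).
\]

\begin{lemma}\label{lem:slide}
There are finite rank projections $p_0,p_1,\dots$ on $\ell_2(\Delta)$ such that the unitaries
\[
  z_t=\exp(i\pi p_0)\cdots\exp(i\pi p_{n-1})\exp\big(i\pi(t-n)p_n\big)\qquad(n\leq t\leq n+1)
\]
satisfy $z_txz_t^*\to y$.
\end{lemma}

\begin{proof}
Let $\Delta_n=\Delta\cap2^{-n}\mathbb{Z}$. Let $c_n$ be the permutation unitary which acts on $\Delta_n$ by $s\mapsto s+2^{-n}\pmod 1$ and fixes the rest of $\Delta$. Thus $c_0=1$. The diagonal operator $c_n^*yc_n$ has entry $s+2^{-n}$ at $s\in\Delta_n$ and entry $s$ elsewhere. Hence $\|c_nxc_n^*-y\|=2^{-n}$.

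The unitary $c_n^*c_{n+1}$ exchanges $\delta_s$ with $\delta_{s+2^{-n-1}}$ for each $s\in\Delta_n$, and fixes the other basis vectors. So it equals $1-2p_n=\exp(i\pi p_n)$ for a finite rank projection $p_n$ with $\|[2p_n,x]\|=2^{-n-1}$. For $n\leq t\leq n+1$ we get $z_t=c_n\big(1+(e^{i\pi(t-n)}-1)p_n\big)$, and so
\[
  \|z_txz_t^*-y\|\leq2^{-n-1}+2^{-n}.\qedhere
\]
\end{proof}

\subsection{Proving stable uniqueness}\label{sub:stable}

\begin{proposition}\label{prop:path}
Let $\gamma_s:\A\to\Mul(\B)$, $s\in[0,1]$, be a point-norm continuous path of *-homomorphisms with $\gamma_s\equiv\gamma_0$ for all $s$. Put $\sigma=\bigoplus_{s\in\Delta\setminus\{0\}}\gamma_s$.

Then $\gamma_0\oplus\sigma\paue\gamma_1\oplus\sigma$.
\end{proposition}

\begin{proof}
View $\alpha=\gamma_0\oplus\sigma$ and $\beta=\gamma_1\oplus\sigma$ as diagonal representations on $\ell_2(\Delta)\otimes\B$, and put $Z_t=z_t\otimes1$. For $a\in\A$ and $\epsilon>0$, the function $s\mapsto\gamma_s(a)$ is uniformly within $\epsilon$ of a polynomial $\sum_js^jm_j$ with $m_j\in\Mul(\B)$. Then $\alpha(a)$ and $\beta(a)$ are within $\epsilon$ of $\sum_jx^j\otimes m_j$ and $\sum_jy^j\otimes m_j$, respectively. So Lemma~\ref{lem:slide} gives
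\begin{equation}\label{eq:scalar}
  Z_t\alpha(a)Z_t^*\to\beta(a).
\end{equation}

It remains to replace $Z_t$ by a compact perturbation of $1$. Write
\[
  \alpha(a)=1\otimes\gamma_0(a)+d(a).
\]
The entries $\gamma_s(a)-\gamma_0(a)$ of the diagonal operator $d(a)$ lie in a norm compact subset of $\B$. Fix a countable dense set $\A_0$ of self-adjoint elements of $\A$. Take the approximate unit given by (Q) for $\gamma_0$, pass to a sufficiently sparse subsequence, and interpolate linearly. This gives a norm continuous path $\{e_t\}_{t\geq0}$ of positive contractions in $\B$ such that
\begin{equation}\label{eq:fast}
  t\,\|[e_t,\gamma_0(a)]\|\to0\quad\text{and}\quad t\,\|(1\otimes(1-e_t))d(a)\|\to0\qquad(a\in\A_0).
\end{equation}
For $n\leq t\leq n+1$, define
\[
  w_t=\exp(i\pi p_0\otimes e_t)\cdots\exp(i\pi p_{n-1}\otimes e_t)\exp\big(i\pi(t-n)p_n\otimes e_t\big).
\]
As each $p_k$ has finite rank, $\{w_t\}$ is a norm continuous path of unitaries in $1+\K(\ell_2(\Delta)\otimes\B)$.

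Each of the $n+1$ factors of $w_t$ commutes with $1\otimes\gamma_0(a)$ up to $\pi\|[e_t,\gamma_0(a)]\|$. Each differs from the corresponding factor of $Z_t$ by an operator $p_k\otimes g(e_t)$, where $|g(\lambda)|\leq\pi(1-\lambda)$ on $[0,1]$. Moreover, $1\otimes g(e_t)$ commutes with all factors of $w_t$ and of $Z_t$. Telescoping gives
\begin{align*}
  \|[w_t,1\otimes\gamma_0(a)]\|&\leq\pi(n+1)\,\|[e_t,\gamma_0(a)]\|,\\
  \|(w_t-Z_t)d(a)\|&\leq\pi(n+1)\,\|(1\otimes(1-e_t))d(a)\|.
\end{align*}
Let $a\in\A_0$. Since $d(a)$ is self-adjoint and $Z_t$ commutes with $1\otimes\gamma_0(a)$, it follows from \eqref{eq:fast} that
\[
  \|w_t\alpha(a)w_t^*-Z_t\alpha(a)Z_t^*\|\leq\|[w_t,1\otimes\gamma_0(a)]\|+2\|(w_t-Z_t)d(a)\|\to0.
\]
By \eqref{eq:scalar}, $w_t\alpha(a)w_t^*\to\beta(a)$ for $a\in\A_0$, and hence for all $a\in\A$.
\end{proof}

\begin{theorem}[Stable uniqueness \cite{Lin02,DE01}]\label{thm:stable}
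Let $\A$ be nuclear, and let $\phi\equiv\psi:\A\to\Mul(\B)$ satisfy $[\phi,\psi]=0$.

Then $\phi\oplus\sigma\paue\psi\oplus\sigma$ for some representation $\sigma$.
\end{theorem}

\begin{proof}
Choose a homotopy $\Phi,\Psi:\A\to\Mul(\J)$ with $(\Phi_0,\Psi_0)=(\phi,\psi)$ and $\Phi_1=\Psi_1$. It is only strictly continuous, and we use (K) to make it norm continuous.

Identify $\B$ with $\K\otimes\B$, and so $\J$ with $\K\otimes C([0,1],\B)$. The map $\theta:\A\to\Mul(\J)$ from (K) is then constant along $[0,1]$. Regarding $\psi$ also as a constant map into $\Mul(\J)$, we have $\Psi\oplus\theta\sim\theta\sim\psi\oplus\theta$. So there is a unitary $U=\{U_s\}$ in $M_2(\Mul(\J))$ with
\begin{equation}\label{eq:straight}
  U(\Phi\oplus\theta)U^*\equiv U(\Psi\oplus\theta)U^*\equiv\psi\oplus\theta\pmod{M_2(\J)}.
\end{equation}
Evaluating at $0$ shows that $U_0$ commutes with $\psi\oplus\theta$ modulo $M_2(\B)$. We may therefore replace $U$ by $U_0^*U$ and assume that $U_0=1$.

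By \eqref{eq:straight}, the paths $U_s(\Phi_s\oplus\theta)U_s^*$ and $U_s(\Psi_s\oplus\theta)U_s^*$ are point-norm continuous and constant modulo $M_2(\B)$. They start at $\phi\oplus\theta$ and $\psi\oplus\theta$, and they have the same endpoint. Follow the first and then the reverse of the second, identify $\B\oplus\B$ with $\B$, and apply Proposition~\ref{prop:path}.
\end{proof}

\subsection{Orthogonal isometries in a Paschke dual algebra}\label{sub:isometries}

This subsection is needed only for Theorem~\ref{thm:maink1}. A unital C*-algebra is \emph{$K_1$-injective} if each of its unitaries with trivial $K_1$-class is connected to $1$ by a path of unitaries.

The construction in the first lemma follows \cite{CH87,Sza26}. The second lemma is a form of the implication from Kirchberg's squeezing property to $K_1$-injectivity (see the discussion after \cite[Problem~LXI]{STW25}). Its last step goes back to Cuntz \cite{Cun81}; see also \cite{BRR08}.

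\begin{lemma}\label{lem:isometries}
Let $\phi:\A\to\Mul(\B)$ be a *-homomorphism whose image commutes with isometries $R_1,R_2,\ldots\in\Mul(\B)$, where $\sum_kR_kR_k^*=1$ strictly. Let $X\in\Mul(\B)$.

Then there are isometries $S,T\in\Mul(\B)$, commuting with $\phi(\A)$ modulo $\B$, such that $S^*T=0$ and $S^*XT\in\B$.
\end{lemma}

\begin{proof}
Take $f_n$ as in (Q), so that $\sum_nf_n^2=1$ strictly. For each $b\in\B$ we have $R_k^*b\to0$. Hence we can choose $k_1<k_2<\cdots$ recursively so that the elements $b_j=R_{k_j}f_{\lceil j/2\rceil}$ of $\B$ satisfy
\[
  \|R_{k_j}^*Xb_i\|+\|R_{k_j}^*X^*b_i\|\leq2^{-j}\qquad(i<j).
\]
Then $\sum_{i\neq j}\|b_i^*Xb_j\|\leq\sum_jj2^{-j}<\infty$. Put
\[
  S=\sum_{n\geq1}b_{2n-1},\qquad T=\sum_{n\geq1}b_{2n}.
\]
Both series converge strictly. Indeed, a finite block $c$ of either series, taken over indices $n\geq N$, satisfies $c^*c\leq\sum_{n\geq N}f_n^2$ and $cc^*\leq\sum_{k\geq N}R_kR_k^*$.

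The $R_k$ have orthogonal ranges, so $S^*S=T^*T=\sum_nf_n^2=1$ and $S^*T=0$. The series $S^*XT=\sum_{m,n}b_{2m-1}^*Xb_{2n}$ converges absolutely in $\B$. So does $[T,\phi(a)]=\sum_nR_{k_{2n}}[f_n,\phi(a)]$ for a dense set of $a$, and likewise for $S$.
\end{proof}

\begin{lemma}\label{lem:reflections}
Let $\D$ be a unital C*-algebra and $u\in\D$ a unitary with $[u]=0$ in $K_1(\D)$. Suppose that $S,T\in\D$ are isometries with $S^*T=S^*uT=0$.

Then $u$ is connected to $1$ in $U(\D)$.
\end{lemma}

\begin{proof}
If $V$ and $W$ are isometries with $V^*W=0$, then
\[
  r(V,W)=1-(V-W)(V-W)^*
\]
is a self-adjoint unitary with $r(V,W)V=W$. Self-adjoint unitaries are connected to $1$. Hence $u$ is connected to
\[
  v=r(S,T)\,r(uT,S)\,u,
\]
and $vT=T$. Putting $q=1-TT^*$, we get $v-1=q(v-1)q$.

Since $[v]=0$, there is an $n$ such that $v\oplus1_{n-1}$ is connected to $1_n$ in $U(M_n(\D))$. The isometries $V_j=S^jT$ have pairwise orthogonal ranges, so the row
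\[
  Y=\big(q+TV_1T^*,\ TV_2,\ \dots,\ TV_n\big)
\]
satisfies $Y^*Y=1_n$. Thus $w\mapsto1+Y(w-1_n)Y^*$ is a continuous map $U(M_n(\D))\to U(\D)$. It sends $1_n$ to $1$. It sends $v\oplus1_{n-1}$ to $v$, because $(q+TV_1T^*)q=q$.
\end{proof}

\subsection{The $K_1$-injectivity and uniqueness theorems}\label{sub:final}

\begin{proof}[Proof of Theorem~\ref{thm:maink1}]
We use only that $\A$ is unital and separable and that $\B$ is separable and stable. If $\phi$ is unital and absorbing, then $\phi\sim\phi\oplus\phi^\infty\sim\phi^\infty$. So we may compute $\A^d_\B$ from $\phi^\infty$, identifying $\ell_2\otimes\B$ with $\B$. The image of $\phi^\infty$ commutes with $B(\ell_2)\otimes1$, which contains isometries $R_k$ as in Lemma~\ref{lem:isometries}.

Let $u\in\A^d_\B$ be a unitary with trivial $K_1$-class, and apply Lemma~\ref{lem:isometries} to any lift $X$ of $u$. The images of $S$ and $T$ in $\C(\B)$ belong to $\A^d_\B$ and satisfy the hypotheses of Lemma~\ref{lem:reflections}. So $u$ is connected to $1$, and $\A^d_\B$ is $K_1$-injective.

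For each $n$, the algebra $B(\ell_2)\otimes1$ also contains $n$ isometries whose range projections sum to $1$. Hence $M_n(\A^d_\B)\cong\A^d_\B$ is $K_1$-injective. If $u,v\in U(M_n(\A^d_\B))$ and $u\oplus1$ is connected to $v\oplus1$, then $[v^*u]=0$ in $K_1$, and so $u$ is connected to $v$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $\A$ be unital, separable and nuclear, and let $\B$ be separable and stable. Let $\phi\equiv\psi:\A\to\Mul(\B)$ be unital *-homomorphisms with $\phi$ absorbing.

Then $\phi\paue\psi$ if and only if $[\phi,\psi]=0$.
\end{theorem}

\begin{proof}
If $[\phi,\psi]=0$, then $\phi\oplus\sigma\paue\psi\oplus\sigma$ for some $\sigma$ by Theorem~\ref{thm:stable}. So $\phi\paue\psi$ by Theorem~\ref{thm:cancel}.

The converse is standard \cite[Lemma~3.3]{DE01}. Let $u_t\in1+\B$ implement $\phi\paue\psi$. The pairs $(u_t\phi u_t^*,\psi)$, together with $(\psi,\psi)$ at $t=\infty$, form a homotopy. So $[u_0\phi u_0^*,\psi]=0$. Since $u_0\oplus u_0^*$ is connected to $1$ through unitaries in $1+M_2(\B)$,
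\[
  [\phi,\psi]=[\phi\oplus0,\psi\oplus0]=[u_0\phi u_0^*\oplus0,\psi\oplus0]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (F), the map $\phi$ is absorbing, so Theorem~\ref{thm:unique} applies.
\end{proof}

\end{document}
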